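\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\voct}{v_{\mathrm{oct}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Factorially many hyperbolic 3-manifolds of equal volume]{A short construction of factorially many hyperbolic 3-manifolds of equal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Millichap proved that, for arbitrarily large $v$, at least $v^{v/8}$ hyperbolic knot complements have volume $v$, and likewise for closed hyperbolic $3$-manifolds. We give a proof that rests only on Thurston's Dehn surgery theorem and Mostow--Prasad rigidity. The examples are Dehn fillings of a cyclic cover of one link complement. The gluing equations of this cover allow its sheets to be reordered freely, so the fillings have equal volume because they are made of the same tetrahedra. No mutation theorem or classification of knots is needed, and one argument treats both knot complements and closed manifolds.
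\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All hyperbolic $3$-manifolds in this paper are complete, orientable and of finite volume. By a theorem of J\o rgensen and Thurston \cite{Th}, only finitely many of them have a prescribed volume $v$, and one would like to know how large this number can be. We write $N_K(v)$ for the number that are complements of knots in $S^3$ and $N_{Cl}(v)$ for the number that are closed, counted up to homeomorphism.

Counting the covers of a fixed manifold gives $v^{av}$ manifolds of volume $v$, for some $a>0$ and arbitrarily large $v$. This argument of Lubotzky and Thurston (see \cite{BGLM}) does not produce knot complements. For link complements, exponential lower bounds were found by Hodgson and Masai \cite{HM} and by Chesebro and DeBlois \cite{CD}. Millichap \cite{Mi} then proved the following theorem, and our purpose is to give it a simpler proof.

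\begin{thm}[Millichap]
\label{thm:main}
There are sequences $v_n\to\infty$ and $x_n\to\infty$ such that, for all sufficiently large $n$,
\[
N_K(v_n)\geq v_n^{\,v_n/8}
\qquad\text{and}\qquad
N_{Cl}(x_n)\geq x_n^{\,x_n/8}.
\]
\end{thm}

We deduce it by Stirling's formula from the next statement, in which $\voct=3.6638\ldots$ denotes the volume of the regular ideal octahedron.

\begin{thm}
\label{thm:families}
There is a constant $c>0$ such that, for every odd $n\geq3$, there are numbers $v_n$ and $x_n$ within $1$ of $2n\voct$ with
\[
N_K(v_n)\geq \frac{(n-1)!}{c}
\qquad\text{and}\qquad
N_{Cl}(x_n)\geq \frac{(n-1)!}{c}.
\]
\end{thm}

The proof in \cite{Mi} permutes the twist regions of a pretzel knot. Equality of volumes comes from two mutation theorems of Ruberman \cite{Ru}, which were proved with least area surfaces. (Kuessner \cite{Ku} has another approach to mutation, through the Maskit combination theorem and group homology.) Applying them takes a hyperbolicity criterion of Futer and Purcell and Oertel's work on incompressible surfaces. The complements are distinguished by the classification of Montesinos links and the Gordon--Luecke theorem, and their volumes are estimated by theorems of Agol--Storm--Thurston and Futer--Kalfagianni--Purcell. Finally, the closed case uses hyperbolic Dehn surgery and Mostow rigidity.

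We keep only these last two tools. We start from a link complement $X_n$ made of $n$ identical blocks, glued in a cycle along thrice-punctured spheres. Each block consists of two regular ideal octahedra and contains a cusp of its own, and we fill these cusps along $n$ different slopes. Three linear equations show that the blocks still fit together in any order after the filling has deformed them. This gives $n!$ fillings of equal volume. For long slopes, two of them can be homeomorphic only by way of an isometry of $X_n$, and there are at most $cn$ of those.

Several of the ideas are borrowed. Permuting unequal amounts of twisting, and recognizing a filling by its short geodesics, both occur in \cite{Mi}. The sequel \cite{Mi2} also views pretzel knot complements as fillings of augmented link complements. Regluing along thrice-punctured spheres in complete structures is due to Adams \cite{Ad}. The manifold $X_n$ is one of his belted sums, and Futer, Kalfagianni and Purcell \cite{FKP} filled such sums to estimate volumes of knots. The octahedra are those of the Borromean rings \cite{Th}, and we find them by the method of Agol and D.~Thurston \cite[Appendix]{La}. Frigerio \cite{Fr} used symmetries of a deformation space to obtain fillings of equal volume for manifolds with geodesic boundary. The step that shortens the proof is Proposition~\ref{prop:permute}, an elementary version of Adams's regluing for incomplete structures.

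Section~\ref{sec:dehn} states the two theorems that we quote. Section~\ref{sec:links} constructs $X_n$, and Section~\ref{sec:permute} shows that its blocks can be reordered. Theorem~\ref{thm:families} is proved in Section~\ref{sec:families} and Theorem~\ref{thm:main} in Section~\ref{sec:final}.

\section{Ideal triangulations and Dehn surgery}
\label{sec:dehn}

This section recalls standard material from \cite[Chapters 4 and 5]{Th} and \cite{NZ}; see also \cite[Chapter E]{BP}. Let $M$ be a cusped hyperbolic $3$-manifold with a \emph{geometric triangulation}, that is, a decomposition into ideal hyperbolic tetrahedra of positive volume. Each cusp torus inherits a triangulation.

A \emph{shape assignment} $z$ gives every tetrahedron a new shape as a positively oriented ideal tetrahedron. Each of the six dihedral angles of a tetrahedron then has the usual shape parameter $w$ in the upper half-plane. If $w_0$ is the value of this parameter in the complete structure, we call $\log w-\log w_0$ the \emph{weight} of the dihedral angle, using principal logarithms. A corner of a cusp triangle has the weight of the dihedral angle in which it lies. In this notation, Thurston's \emph{edge equations} say that
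\begin{equation}
\tag{E}\label{eq:E}
\text{the weights around each edge of $M$ sum to $0$.}
\end{equation}

Suppose that \eqref{eq:E} holds, and let $\gamma$ be an oriented closed edge path in a cusp torus $T$. Define $h_z(\gamma)$ by adding, at each successive vertex of $\gamma$, the weights of the corners on its left. This number depends only on the homology class of $\gamma$, and $h_z\colon H_1(T)\to\mathbb{C}$ is a homomorphism, the \emph{logarithmic holonomy}.

A \emph{filling vector} $s$ assigns to each cusp torus $T$ either a primitive class $s_T\in H_1(T)$ or the symbol $\infty$. A primitive class up to sign is a \emph{slope}. The manifold $M(s)$ is obtained by Dehn filling along the given slopes, leaving open the cusps marked $\infty$. The \emph{filling equations} for $s$ are
\begin{equation}
\tag{F}\label{eq:F}
h_z(s_T)=2\pi i \ \text{ if } s_T\neq\infty,
\qquad
h_z|_{H_1(T)}=0 \ \text{ if } s_T=\infty .
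\end{equation}

\begin{thm}[Thurston's Dehn surgery theorem]
\label{thm:dehn}
Fix $M$ and its geometric triangulation.
\begin{enumerate}
\item[(a)] If a shape assignment satisfies \eqref{eq:E} and \eqref{eq:F}, then $M(s)$ is hyperbolic, and its volume is the sum of the volumes of the reshaped tetrahedra.
\item[(b)] There is an $\epsilon>0$ such that the following hold whenever all the slopes of $s$ are sufficiently long. Some shape assignment satisfies \eqref{eq:E} and \eqref{eq:F}; the volume of $M(s)$ is within $1$ of $\vol(M)$; and the primitive closed geodesics of length less than $\epsilon$ in $M(s)$ are exactly the cores of the filling solid tori.
\end{enumerate}
\end{thm}

\begin{thm}[Mostow--Prasad rigidity \cite{Mo,Pr}]
\label{thm:mostow}
Every homeomorphism between hyperbolic $3$-manifolds is homotopic to an isometry.
\end{thm}

Cusps and slopes can be read from the fundamental group, so the homeomorphism and the isometry have the same effect on them.

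\section{Constructing octahedral links}
\label{sec:links}

Our starting point is the Borromean rings with a half twist added.

\begin{prop}
\label{prop:link}
There is a three-component link $L=K\cup B\cup C$ in $S^3$ with the following properties.
\begin{enumerate}
\item $B$ and $C$ bound disjoint discs $D_B$ and $D_C$, and $K$ crosses $D_B$ exactly twice, both times in the same direction.
\item $X=S^3\setminus L$ is hyperbolic of volume $2\voct$, and the thrice-punctured sphere $P=D_B\setminus L$ is totally geodesic.
\item $X$ has a geometric triangulation in which $P$ consists of two faces and three edges, with one edge joining each pair of punctures.
\end{enumerate}
\end{prop}

\begin{proof}
Use coordinates $(x,y,t)$ on $S^3=\mathbb{R}^3\cup\{\infty\}$. Let $K_0$ be the unit circle in the sphere $\Pi=\{t=0\}\cup\{\infty\}$, and let $B$ and $C$ be the boundaries of the disjoint discs
\[
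D_B=\{x=0,\ 4y^2+t^2\geq1\}\cup\{\infty\},
\qquad
D_C=\{y=0,\ x^2+16t^2\leq4\}.
\]
The discs cut $K_0$ into four arcs $k_1,\dots,k_4$, numbered by quadrant. Each disc meets $\Pi$ in an arc, which $K_0$ divides into three segments. These six segments will be our edges.

Cut the complement of $K_0\cup B\cup C$ along $\Pi$, $D_B$ and $D_C$. This leaves two balls, which are mirror images. On the boundary of either ball, shrink each remaining arc of the link to an ideal vertex. The vertices are $k_1,\dots,k_4$, a half $\beta$ of $B$, and a half $\kappa$ of $C$. The faces are the following triangles:
\[
\begin{array}{ll}
\text{the two regions of $\Pi$ inside $K_0$:} & \beta k_1k_2,\quad \beta k_3k_4;\\
\text{the two sides of the half of $D_B$:} & \beta k_2k_3,\quad \beta k_4k_1;\\
\text{the two sides of the half of $D_C$:} & \kappa k_1k_2,\quad \kappa k_3k_4;\\
\text{the two regions of $\Pi$ outside $K_0$:} & \kappa k_2k_3,\quad \kappa k_4k_1.
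\end{array}
\]
So each ball is an ideal octahedron with poles $\beta$ and $\kappa$.

Glue the faces back as they were, except that the two sides of $D_C$ are now identified by the half turn $(x,t)\mapsto(-x,-t)$, which exchanges its two triangles. The result is the complement $X$ of a link $K\cup B\cup C$, where $K$ comes from $K_0$ by giving a half twist to the two strands through $D_C$. The half twist rejoins the semicircles $k_1\cup k_2$ and $k_3\cup k_4$ with their ends exchanged. Thus $K$ is connected and runs along one of the semicircles backwards. Each semicircle crosses $D_B$ once, and along $K_0$ the two crossings have opposite directions. This proves (1).

Four dihedral angles meet at each edge, two on either side of the disc that contains the edge. Make both octahedra regular and ideal, so that all these angles are $\pi/2$, and glue the faces by isometries. Choose horospheres at the vertices that are tangent along every edge. They match across the faces, since an ideal triangle has only one triple of mutually tangent horocycles at its vertices. We therefore obtain a complete hyperbolic structure on $X$. The two triangles of $P$ meet at angle $\pi$, which gives (2). For (3), divide each octahedron into four tetrahedra around the diagonal $\beta\kappa$. This does not subdivide any face.
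\end{proof}

Let $Y$ be $X$ cut open along $P$. For odd $n\geq3$, glue copies $Y_1,\dots,Y_n$ of $Y$ in a cycle to form the $n$-fold cyclic cover $X_n\to X$. We call the $Y_j$ \emph{blocks}, read their indices modulo $n$, and let $P_j$ be the lift of $P$ between $Y_{j-1}$ and $Y_j$. The manifold $X_n$ has volume $2n\voct$, and we give it the lifted triangulation.

The $n$-fold cyclic cover of $S^3$ branched over the unknot $B$ is again $S^3$, and $X_n$ is the complement there of the preimage of $L$:
\[
X_n=S^3\setminus(\widetilde K\cup\widetilde B\cup C_1\cup\dots\cup C_n).
\]
Here $\widetilde B$ is the branch circle and $C_j$ is the lift of $C$ in the $j$th block. The preimage $\widetilde K$ of $K$ is connected, because the linking number $\pm2$ of $K$ with $B$ is prime to $n$. One lift of $D_B$ and the $n$ lifts of $D_C$ are disjoint discs, so $\widetilde B\cup C_1\cup\dots\cup C_n$ is an unlink.

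\begin{lemma}
\label{lem:isom}
There is a constant $c$, independent of $n$, with $|\Isom(X_n)|\leq cn$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of a figure-eight closed geodesic in $P$. Call a \emph{crossing} an ordered pair of linearly independent unit vectors at a point, each tangent to a closed geodesic of length at most $\ell$. There are finitely many such geodesics in $X$, and hence a finite number $c_0$ of crossings. Crossings of $X_n$ project to crossings of $X$, so $X_n$ has at most $c_0n$ of them. It has at least one, since $P$ lifts. The group $\Isom(X_n)$ permutes the crossings with stabilizers of order at most $2$, because an isometry is determined by its derivative at a point. Take $c=2c_0$.
\end{proof}

\section{Reordering the blocks}
\label{sec:permute}

Write a shape assignment on $X_n$ as $z=(z_1,\dots,z_n)$, where $z_j$ lists the shapes of the tetrahedra of $Y$ in the $j$th block. Write a filling vector as $s=(s_K,s_B;s_1,\dots,s_n)$, using the covering map to identify the cusp torus of each $C_j$ with that of $C$. For a permutation $\sigma$ of $\{1,\dots,n\}$, put
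\[
z^\sigma=(z_{\sigma(1)},\dots,z_{\sigma(n)}),
\qquad
s^\sigma=(s_K,s_B;s_{\sigma(1)},\dots,s_{\sigma(n)}).
\]

\begin{prop}
\label{prop:permute}
If $z$ satisfies \eqref{eq:E} and \eqref{eq:F} for $s$, then $z^\sigma$ satisfies \eqref{eq:E} and \eqref{eq:F} for $s^\sigma$. Consequently $X_n(s)$ and $X_n(s^\sigma)$ are hyperbolic and have the same volume.
\end{prop}

\begin{proof}
Let $T$ be the cusp torus of $\widetilde K$ or of $\widetilde B$. Since $\widetilde K$ and $\widetilde B$ are connected, the deck group $\mathbb{Z}/n$ preserves $T$. It is the deck group of a covering of one torus by another, so it acts trivially on $H_1(T)$. Thus every solution $z$ of \eqref{eq:E} satisfies
\begin{equation}
\label{eq:deck}
h_z(g\gamma)=h_z(\gamma)
\end{equation}
for all $g\in\mathbb{Z}/n$ and all closed edge paths $\gamma$ in $T$.

\smallskip
\emph{Edge equations.} The equation of an edge lying in no $P_j$ involves a single block and has the same form in every block. Hence $z^\sigma$ satisfies all such equations.

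Let $e_1,e_2,e_3$ be the edges of $P$. The equation at the lift of $e_r$ in $P_j$ is
\begin{equation}
\label{eq:seam}
b_r(z_{j-1})+a_r(z_j)=0,
\end{equation}
where the functions $a_r$ and $b_r$ give the total weights along the two copies of $e_r$ in $\partial Y$. Consider the puncture of $P$ shared by $e_1$ and $e_2$. At the corresponding puncture, $P_j$ meets the cusp torus of $\widetilde K$ or $\widetilde B$ in a closed edge path $\gamma_j$. This path has exactly two vertices, which lie on the lifts of $e_1$ and $e_2$. If we orient it with $Y_j$ on its left, then
\[
h_z(\gamma_j)=a_1(z_j)+a_2(z_j).
\]
The paths $\gamma_j$ are deck translates of one another, so by \eqref{eq:deck} this sum is independent of $j$. The other two punctures give the same conclusion for $a_1(z_j)+a_3(z_j)$ and $a_2(z_j)+a_3(z_j)$. Three numbers are determined by their pairwise sums, so each $a_r(z_j)$ is independent of $j$. By \eqref{eq:seam}, it follows that
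\[
b_r(z_i)+a_r(z_j)=0\qquad\text{for all $i$ and $j$.}
\]
In other words, any block may follow any other, and $z^\sigma$ satisfies \eqref{eq:E}.

\smallskip
\emph{Filling equations.} The cusp torus of $C_j$ lies inside $Y_j$. The equation there for $z^\sigma$ and $s^\sigma$ is therefore the equation at $C_{\sigma(j)}$ for $z$ and $s$, which holds.

Now let $\gamma$ be a closed edge path in the cusp torus $T$ of $\widetilde K$ or $\widetilde B$. By \eqref{eq:deck},
\[
h_z(\gamma)=\frac1n\sum_{g\in\mathbb{Z}/n}h_z(g\gamma).
\]
Each corner on the left of $\gamma$ contributes to this sum the weights of its $n$ translates. These are copies of one corner of $Y$, one copy in each block. The sum is thus a symmetric function of $z_1,\dots,z_n$. The same formula holds for $z^\sigma$, which we now know satisfies \eqref{eq:E}. So $h_{z^\sigma}=h_z$ on $H_1(T)$, and the filling equation at $T$ still holds.

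\smallskip
Finally, $z$ and $z^\sigma$ list the same tetrahedra in different orders. The statement about volumes follows from Theorem~\ref{thm:dehn}(a).
\end{proof}

\section{Knot complements and closed manifolds of equal volume}
\label{sec:families}

It remains to choose the slopes and to count the resulting manifolds.

\begin{named}{Theorem \ref{thm:families}}
There is a constant $c>0$ such that, for every odd $n\geq3$, there are numbers $v_n$ and $x_n$ within $1$ of $2n\voct$ with
\[
N_K(v_n)\geq \frac{(n-1)!}{c}
\qquad\text{and}\qquad
N_{Cl}(x_n)\geq \frac{(n-1)!}{c}.
\]
\end{named}

\begin{proof}
Fix $n$. On each component of the unlink $\widetilde B\cup C_1\cup\dots\cup C_n$, let $\mu$ be the meridian and $\lambda$ the longitude given by the spanning disc. On $C_j$ we take these to be the lifts of the meridian and longitude of $C$. For a positive integer $q$, set
\[
s_B=\mu+q\lambda,
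\qquad
s_j=\mu+(q+j)\lambda\quad(1\leq j\leq n).
\]
Surgery along $\mu+m\lambda$ on an unknot gives back $S^3$, and its effect is to twist $|m|$ times along a spanning disc. Our discs are disjoint. So if $s_K=\infty$, every $X_n(s^\sigma)$ is the complement of a knot in $S^3$, namely the image of $\widetilde K$. If instead $s_K$ is a primitive class, every $X_n(s^\sigma)$ is closed. We treat the two cases together.

Take $q$ large, and in the closed case take $s_K$ long, so that Theorem~\ref{thm:dehn}(b) for $X_n$ applies to all $n!$ vectors $s^\sigma$. By Proposition~\ref{prop:permute}, the hyperbolic manifolds $X_n(s^\sigma)$ have a common volume, and it is within $1$ of $2n\voct$. Call it $v_n$ in the knot case and $x_n$ in the closed case.

Suppose that $X_n(s^\sigma)$ and $X_n(s^\tau)$ are homeomorphic. By Theorem~\ref{thm:mostow} there is an isometry between them. It matches their geodesics of length less than $\epsilon$, which are the cores of the filling solid tori, and it matches the meridians of these cores. Removing the cores leaves a homeomorphism of $X_n$ that carries the slopes of $s^\sigma$ to the slopes of $s^\tau$. By Theorem~\ref{thm:mostow} again, some element of $\Isom(X_n)$ does the same.

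Different permutations $\tau$ give different sets of slopes on the cusps of $X_n$. Hence, for a given $\sigma$, Lemma~\ref{lem:isom} leaves at most $cn$ possibilities for $\tau$. The $n!$ fillings therefore include at least $n!/(cn)$ different manifolds.
\end{proof}

\section{Conclusions and a question}
\label{sec:final}

Millichap's theorem now follows by comparing growth rates.

\begin{named}{Theorem \ref{thm:main}}
There are sequences $v_n\to\infty$ and $x_n\to\infty$ such that, for all sufficiently large $n$,
\[
N_K(v_n)\geq v_n^{\,v_n/8}
\qquad\text{and}\qquad
N_{Cl}(x_n)\geq x_n^{\,x_n/8}.
\]
\end{named}

\begin{proof}
Take the volumes of Theorem~\ref{thm:families}, and let $n\to\infty$ through odd integers. Since $v_n=2n\voct+O(1)$, we have $v_n\to\infty$ and $v_n\log v_n\sim2\voct\,n\log n$. Stirling's formula gives $\log\bigl((n-1)!/c\bigr)\sim n\log n$. As $2\voct<7.33$,
\[
\liminf_{n\to\infty}\frac{\log N_K(v_n)}{v_n\log v_n}\geq\frac{1}{2\voct}>\frac18 .
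\]
The same computation applies to $N_{Cl}(x_n)$. Renumbering the two sequences consecutively completes the proof.
\end{proof}

The construction of \cite{Mi} yields information beyond Theorem~\ref{thm:main} that ours does not. Its knots have explicit numbers of twists and are counted exactly, whereas we take $q$ sufficiently large and lose a constant factor in the count. Neither difference affects the growth rate: both arguments allow $1/8$ to be replaced by any constant less than $1/(2\voct)$. In our proof this threshold is the reciprocal of the volume of one block. Can $N_K(v)$ exceed $v^{av}$ for arbitrarily large $v$, for some fixed $a>1/(2\voct)$?

\end{document}
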